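\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ha}{\widehat}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\dd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[Fifth order mKdV type equations in $H^1(\T)$]
{Well-posedness in $H^1$ for fifth order modified KdV type equations on the torus with arbitrary coefficients}
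\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{fifth order modified KdV, normal form, unconditional uniqueness, low regularity, ill-posedness}

\begin{document}

\begin{abstract}
We prove that fifth order modified KdV type equations are locally well-posed in $H^s(\T)$ for $s\ge1$, with no condition on the four coefficients. Uniqueness is unconditional for $s\ge7/6$, and for $s\ge1$ if the term $(\p_xu)^3$ is absent. For coefficients outside one hyperplane, the flow map is discontinuous for every $s<1$. A two-parameter family of the equations is globally well-posed for $s\ge1$. The proof removes the cubic terms one dyadic scale at a time.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{align}
&\p_tu+\p_x^5u+\alpha(\p_xu)^3+\beta\p_x(u(\p_xu)^2)+\gamma\p_x(u\p_x^2(u^2))+6\delta\p_x(u^5)=0,\label{eq}\\
&u(0)=\vp\in H^s(\T),\label{data}
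\end{align}
where $\T=\R/2\pi\Z$, $u$ is real valued and $\alpha,\beta,\gamma,\delta\in\R$.

On the line, Kwon \cite{Kwon} obtained local well-posedness for $s\ge3/4$. On the torus, the integrable case was treated by Kwak \cite{Kwak} for $s>2$ and by Kwak and Lee \cite{KL} for $s\ge2$. A theorem of Tsugawa \cite{T} covers all coefficients, but only large $s$. The best result known to us is due to Kato and Tsugawa \cite{KT}. It gives unconditional local well-posedness for $s\ge3/2$, provided that $\alpha=\beta$ or $\gamma=0$, and they conjectured that the exponent can be lowered. The case $\alpha=\beta=0$ at low regularity is also the topic of the seminar report \cite{Kato}. For fifth order KdV type equations, see \cite{KT0} and \cite{KM}. The latter reaches $L^2$ by complete integrability, which under the Miura map corresponds to $H^1$ for the defocusing integrable case of \eqref{eq}.

We lower the exponent to $1$ and remove the condition on the coefficients. Write the nonlinearity of \eqref{eq} as
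\begin{equation}\label{N}
\cN(u)=2\gamma\p_x^2(u^2\p_xu)+(\beta-2\gamma)\p_x(u(\p_xu)^2)+\alpha(\p_xu)^3+6\delta\p_x(u^5).
\end{equation}

\begin{defn}\label{def_sol}
A \emph{solution} on a compact interval $J$ is a function $u\in L^\infty(J;H^1(\T))$ such that $\alpha(\p_xu)^3\in L^1(J\times\T)$ and the equation holds in the sense of distributions.
\end{defn}

A solution has $\p_tu\in L^1(J;H^{-4})$, so \eqref{data} is meaningful.

\begin{thm}\label{thm1}
Let $\alpha,\beta,\gamma,\delta\in\R$ and $r>0$. There is $T=T(r)>0$ with the following property for all $s\ge1$. For every $\vp\in H^s(\T)$ with $\|\vp\|_{H^1}\le r$, the problem \eqref{eq}--\eqref{data} has a solution
\[
u\in C([-T,T];H^s(\T))\cap L^4([-T,T];W^{1,4}(\T)),
\]
and $\vp\mapsto u$ is continuous from this subset of $H^s(\T)$ to $C([-T,T];H^s(\T))$. Any two solutions with the same initial data coincide.

In particular, uniqueness holds in the whole of $C([-T,T];H^s(\T))$ if $s\ge7/6$, or if $s\ge1$ and $\alpha=0$.
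\end{thm}

Put $\kappa:=3\alpha+\beta-2\gamma$. If $\kappa\ne0$, the range $s\ge1$ is optimal.

\begin{thm}\label{thm2}
Let $\kappa\ne0$ and let $\vp\in C^\infty(\T)$ be nonconstant. There are $T>0$ and $\vp_n\in C^\infty(\T)$, bounded in $H^1$ and converging to $\vp$ in $H^s$ for all $s<1$, such that the corresponding solutions satisfy $u_n(t)\not\to u(t)$ in $\mathcal D'(\T)$ for every $t\in(0,T]$.
\end{thm}

\begin{rem}
The exponent $7/6$ is the smallest $s$ for which $H^s\subset W^{1,3}$. For $\alpha\ne0$ and $s<7/6$, the integrability in Definition \ref{def_sol} is what gives $(\p_xu)^3$ a meaning, and nothing more is assumed. We do not determine the optimal exponent on the hyperplane $\kappa=0$.
\end{rem}

Let $\int_\T$ denote the mean value. As in \cite{KT}, put
\begin{gather*}
E_1(f)=\int_\T f^2,\qquad E_2(f)=\int_\T\tfrac12(\p_xf)^2-\tfrac{\beta+3\gamma}{30}f^4,\\
E_3(f)=\int_\T\tfrac12(\p_x^2f)^2-\gamma f^2(\p_xf)^2+\delta f^6 .
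\end{gather*}
For smooth solutions, integration by parts gives
\begin{equation}\label{cons}
\begin{split}
\tfrac{d}{dt}E_1(u)&=2(\beta-\alpha)\int_\T u(\p_xu)^3,\\
\tfrac{d}{dt}E_2(u)&=\tfrac2{15}\big\{(\alpha-3\beta+6\gamma)(\beta+3\gamma)-450\delta\big\}\int_\T u^3(\p_xu)^3 .
\end{split}
\end{equation}
If $\alpha=\beta=0$, then $E_3$ is the Hamiltonian of \eqref{eq}.

\begin{cor}\label{cor}
The solutions in Theorem \ref{thm1} are global in the following cases:
\begin{itemize}
\item[(i)] $s\ge1$, $\alpha=\beta$ and $(\alpha-3\beta+6\gamma)(\beta+3\gamma)=450\delta$;
\item[(ii)] $s\ge2$ and $\alpha=\beta=0$.
\end{itemize}
\end{cor}

In the two-parameter family (i), only the equations with $\alpha=0$ belong to the mKdV hierarchy. Case (ii) with $s=2$ is in \cite{KT}.

The proof uses normal forms, which go back to Shatah \cite{Sh} and were applied to unconditional uniqueness in \cite{BIT,GKO}. The cubic terms have three resonant parts. The first is $\kappa\|\p_xu\|_{L^2}^2\p_xu$. We remove it by a translation, as in \cite{KT}. This translation also produces Theorem \ref{thm2}, by the mechanism that Molinet \cite{M} found for the modified KdV equation below $L^2$. The other two parts are $2\gamma E_1(u)\p_x^3u$ and a multiple of $ik^3|\ha u(k)|^2\ha u(k)$. They are responsible for the two restrictions in \cite{KT}.

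Both of them are multipliers which depend only on the sequence $I(u):=(|\ha u(k)|^2)_{k\in\Z}$. We therefore compare two solutions through a norm of $H^{-2}$ type together with the $\ell^1$ distance between their sequences $I(u)$. The idea that $I(u)$ is better behaved than $u$ is due to Takaoka and Tsutsumi \cite{TT}; see also \cite{NTT,MPV}.

For this comparison to close, the normal form must recover four derivatives, one more than in \cite{KT}. We achieve this by treating one dyadic scale at a time, from high to low frequencies. At a single scale the symbols are smooth apart from explicit poles. The cancellations needed, which are of the kind discovered in \cite{KT0,KT}, then reduce to the vanishing of residues. Diagonal terms are kept in the linear part, as in reducibility arguments such as \cite{BBM}. We also use frequency envelopes \cite{Tao} and a variant of Bourgain's $L^4$ estimate \cite{Bo}.

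Throughout, $N,M,N_0,N_*\ge1$ are dyadic. We let $P_N$ be the sharp projection to $N/2<|k|\le N$ (to $|k|\le1$ if $N=1$), and define $P_{\le N}$, $P_{\lesssim N}$ and $P_{\sim N}$ accordingly. The equation is invariant under $(t,x)\mapsto(-t,-x)$. So we work on $[0,T]$ with $T\le1$, and write $L^p_TX=L^p(0,T;X)$. Constants may depend on $\alpha,\beta,\gamma,\delta$.

\section{Notations and preliminary lemmas}

Put $\ha f(k)=\int_\T e^{-ikx}f$, $(f,g)=\int_\T fg$ and $L=-\p_x^5$. A sequence $(\lambda_k)$ is identified with the Fourier multiplier it defines. Let
\[
\|f\|_Y:=\|f\|_{L^\infty_TL^2}+\sup_\epsilon\|\epsilon f\|_{L^4_TL^4},
\]
where $\epsilon$ runs over real even multipliers with $|\epsilon_k|\le1$. Bernstein's inequality gives
\begin{equation}\label{bern}
\|P_Nf\|_Y\lesssim N^{1/4}\|P_Nf\|_{L^\infty_TL^2}.
\end{equation}

Let $\Gamma_n=\{\xi\in\R^{n+1}:\xi_0+\dots+\xi_n=0\}$. The indices $0,\dots,n$ are called \emph{legs}, and $1,\dots,n$ are the \emph{inputs}. We write $\xi_S=\sum_{j\in S}\xi_j$, $\xi_{12}=\xi_1+\xi_2$, and so on. For a symbol $r$, put
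\[
\Lambda(r;f_0,\dots,f_n)=\sum_{\bk\in\Gamma_n\cap\Z^{n+1}}r(\bk)\prod_{j=0}^n\ha f_j(k_j).
\]
A vector field $V$ \emph{has symbol} $r$ if $(V(v),\phi)=\Lambda(r;\phi,v,\dots,v)$. The symbol may be symmetrized in any inputs. We call $V$ real if it preserves real functions.

Put $[V,V']=DV\cdot V'-DV'\cdot V$, where $D$ is the derivative in $v$. Then $[V,L]$ has symbol $-i\Phi r$, where $\Phi(\xi)=\sum_{j=0}^n\xi_j^5$. On $\Gamma_3$ we have
\begin{equation}\label{fact}
\begin{gathered}
\Theta:=\xi_{12}\xi_{13}\xi_{23}=-\sum_{i<j<l}\xi_i\xi_j\xi_l,\qquad |\xi|^2=\xi_{12}^2+\xi_{13}^2+\xi_{23}^2,\\
\sum_{j=0}^3\xi_j^3=-3\Theta,\qquad \Phi=-\tfrac52\Theta|\xi|^2 .
\end{gathered}
\end{equation}
Thus $\Phi=0$ on $\Gamma_3$ exactly when the four legs cancel in pairs.

\begin{lem}\label{lem_sum}
On $\Gamma_3$, let $w(\bk)=|\bk|^3/|\Phi(\bk)|$ if $\Phi(\bk)\ne0$, and $w(\bk)=0$ otherwise. For any leg $i$,
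\[
\sum_{\bk}w(\bk)\prod_j|\ha f_j(k_j)|\lesssim\|\ha f_i\|_{\ell^\infty}\prod_{j\ne i}\|f_j\|_{L^2},\qquad
\sum_{\Phi(\bk)=0}\prod_j|\ha f_j(k_j)|\lesssim\prod_j\|f_j\|_{L^2}.
\]
\end{lem}

\begin{proof}
By symmetry we may take $i=0$ and sum over $|k_{23}|\ge|k_{12}|,|k_{13}|$. There $w\lesssim\langle k_{12}\rangle^{-1}\langle k_{13}\rangle^{-1}$. Sum in $k_2$ and $k_3$, use $\ell^{4/3}*\ell^2\subset\ell^4$, and apply H\"older's inequality in $k_1$. The second bound follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{lem_str}
{\upshape(i)} If $f\in L^\infty_TL^2$ is real and $(\p_t-L)f=g\in L^1_TH^{-3}$, then
\[
\|f\|_{L^4_TL^4}^4\lesssim\|f\|_{L^\infty_TL^2}^4+\|f\|_{L^\infty_TL^2}^3\|g\|_{L^1_TH^{-3}}.
\]
{\upshape(ii)} Let $f$ be real and $\p_tf=(L+\Omega(t))f+g$, where $|\Omega_k|\lesssim\langle k\rangle^3$ and $|\re\Omega_k|\lesssim1$. Then
\[
\|P_Nf\|_Y\lesssim\|P_Nf(0)\|_{L^2}+\|P_Ng\|_{L^1_TL^2}.
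\]
\end{lem}

\begin{proof}
(i) We may assume that $f$ has bounded frequencies. With $r=\one_{\Phi\ne0}/\Phi$,
\[
\tfrac d{dt}\Lambda(r;f,f,f,f)=-i\Lambda(\one_{\Phi\ne0};f,f,f,f)+4\Lambda(r;g,f,f,f).
\]
Integrate in $t$. Then use $\int_\T f^4=\Lambda(1;f,f,f,f)$, $|r|\lesssim\langle k_0\rangle^{-3}w$ and Lemma \ref{lem_sum}.

(ii) Duhamel's formula for each mode gives the bound in $L^\infty_TL^2$. Now apply (i) to $\epsilon P_Nf$.
\end{proof}

Let $Q$ be the symbol of the cubic part of $-\cN$, symmetrized in the inputs. It is a homogeneous cubic polynomial with imaginary coefficients, and
\begin{equation}\label{Qres}
3Q(-k,l,-l,k)=i(2\gamma k^3-\kappa kl^2).
\end{equation}
Put $K(u)=\|\p_xu\|_{L^2}^2$. The map
\begin{equation}\label{transl}
u(t,x)\mapsto u\Big(t,x+\kappa\int_0^tK(u(t'))\,dt'\Big)
\end{equation}
preserves $K(u(t))$. Hence it is a homeomorphism of $C([0,T];H^s)$ for $s\ge1$, and a bijection from the solutions of \eqref{eq} to the solutions of
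\begin{equation}\label{ren}
\p_tu=Lu-2\gamma E_1(u)\p_x^3u+F(u).
\end{equation}
Here $F(u)=-\cN(u)+2\gamma E_1(u)\p_x^3u+\kappa K(u)\p_xu$. By \eqref{Qres}, the cubic and quintic parts of $F$ have symbols $Q\rho$ and $6i\delta k_0$, where
\[
\rho=1-\one_{k_{12}=0}-\one_{k_{13}=0}-\one_{k_{23}=0}.
\]

Fix $\chi\in C_c^\infty([0,2))$ with $\chi=1$ on $[0,1]$, and put $\chi_N(\bk)=\chi(|\bk|/N)$. Fix also a real function $\zeta\in C^\infty(\Gamma_3\setminus\{0\})$ with the following properties:
\begin{itemize}
\item it is even, homogeneous of degree $0$ and symmetric in the four legs;
\item it equals $1$ near the lines on which two of $\xi_{12},\xi_{13},\xi_{23}$ vanish;
\item it is supported where $\max_j|\xi_j|\le2\min_j|\xi_j|$.
\end{itemize}
For $N\le N_*$, let $F_N$ be the vector field whose cubic and quintic parts have symbols
\[
Q\rho\theta_N\quad\text{and}\quad6i\delta k_0\chi_N,\qquad\text{where }\theta_N=\chi_N+(\chi_{N_*}-\chi_N)\zeta .
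\]
All algebraic computations will be made for real solutions, with bounded frequencies, of
\begin{equation}\label{app}
\p_tu=Lu-2\gamma E_1(u)\p_x^3u+F_{N_*}(u)+e .
\end{equation}

\begin{lem}\label{lem_app}
{\upshape(i)} $F$ and $F_{N_*}$ are sums of multilinear maps $(W^{1,3})^3\to H^{-2}$ and $(H^1)^5\to H^{-2}$ which are bounded uniformly in $N_*$.

{\upshape(ii)} Let $u$ solve \eqref{ren}, or \eqref{app} with $e=0$. If $\|u\|_{L^\infty_TH^1}\le A$, then $\|u\|_{L^4_TW^{1,4}}\le C(A)$.

{\upshape(iii)} If $u$ solves \eqref{ren}, then $P_{\le N_*/8}u$ solves \eqref{app} with an error $e$ that tends to $0$ in $L^1_TH^{-2}$ as $N_*\to\infty$.
\end{lem}

\begin{proof}
(i) For $\cN$, this follows from \eqref{N} and $L^1\subset H^{-1}$. By Fourier inversion, the factor $\chi_{N_*}$ only averages over translations of the arguments. The terms with $\one_{k_{ij}=0}$ are bounded by means of \eqref{Qres}.

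(ii) For \eqref{ren}, we have $\|(\p_t-L)u\|_{H^{-2}}\le C(A)+C|\alpha|\|\p_xu\|_{L^3}^3$, which is integrable in time. Hence $\p_xu\in L^4_TL^4$ by Lemma \ref{lem_str}(i). In both cases that lemma gives
\[
\|\p_xu\|_{L^4_TL^4}^4\le C(A)\big(1+\|\p_xu\|_{L^4_TL^4}^3\big),
\]
and the claim follows.

(iii) We have $F_{N_*}=F$ on the range of $P_{\le N_*/8}$. Moreover, $P_{\le N_*/8}u\to u$ in $L^4_TW^{1,4}$, with a uniform bound in $L^\infty_TH^1$. Now use (i).
\end{proof}

\section{The normal form reduction}

Fix $2\le N\le N_*$. We first describe the class of symbols in which the reduction at scale $N$ takes place.

\begin{defn}
A \emph{term of order} $d\in\Z$ is a vector field of degree $n\ge3$ with symbol
\begin{equation}\label{term}
N^d\sigma(\bk/N)\prod_{S\in\cF}\pi_S(k_S),
\end{equation}
subject to the following conditions.
\begin{itemize}
\item $\sigma\in C_c^\infty(\Gamma_n\setminus\{0\})$ and $\sigma(-\xi)=(-1)^d\sigma(\xi)$.
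\item $\cF$ is a finite list of sets of inputs, any two of which are nested or disjoint.
\item Each $\pi_S(k)$ is either $\one_{k=0}$ or $k^{-1}\one_{k\ne0}$. In the second case, $S$ is called a \emph{pole}.
\end{itemize}
We denote by $\cT_d$ the finite sums of terms of order at most $d$.
\end{defn}

It suffices to define $\sigma$ on the subspace cut out by the factors $\one_{k_S=0}$, since it can then be extended with the same properties. We use two rules.

\emph{Division.} If $S$ is a pole and $\sigma$ vanishes on $\{\xi_S=0\}$, then $\sigma=\xi_S\sigma'$ with $\sigma'\in C_c^\infty(\Gamma_n\setminus\{0\})$. Since $\one_{k\ne0}=1-\one_{k=0}$, the term belongs to $\cT_{d-1}$.

\emph{Substitution.} Orders add when one term is substituted into an input of another. This remains true when a term is composed, in either direction, with $\p_x^3$, $F_N$ or $F_{N/2}$, if these are counted as order $3$. Compact support is preserved because all legs are comparable on $\supp\zeta$. Multiplication by $m_N(v):=\sum_l\chi(|l|/N)|\ha v(l)|^2$ does not change the order.

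We apply finitely many operations in the variable $\xi=\bk/N$, and the cutoff $\chi_{N_*}$ plays no role in them when $N_*/N$ is large. Hence only finitely many functions $\sigma$ occur, and all constants are independent of $N$ and $N_*$.

We say that $S$ \emph{separates} two sets of legs if it contains one of them and is disjoint from the other.

\begin{defn}
A term is \emph{paired} if $d\le1$ and there are legs $p<q$ such that $\xi_p\ne0$ on $\supp\sigma$, the symbol contains the factor $\one_{k_p+k_q=0}$, and no $S\in\cF$ separates $p$ from $q$. If $p=0$, the term has the form $\mu(v)v$ with a multiplier $\mu(v)$, and we call it \emph{diagonal}.

A term is a \emph{remainder} if one of the following holds, where $\sigma'$ is smooth and the legs named are distinct:
\begin{itemize}
\item[(R1)] $d\le-1$;
\item[(R2)] $d\le1$ and $\sigma=\xi_p\xi_q\xi_i\xi_j\sigma'$;
\item[(R3)] $d\le2$, $\sigma=\xi_p\xi_q\xi_i\xi_j\xi_l\sigma'$, and some $S\in\cF$ separates $\{p,q\}$ from $\{i,j,l\}$;
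\item[(R4)] the term is paired with $p\ge1$.
\end{itemize}
\end{defn}

Let $F^{sh}$ be the cubic part of $F_N-F_{N/2}$. Its symbol is $N^3a(\bk/N)\rho$, where $a$ is smooth, odd, compactly supported, and zero near the lines on which two of $\xi_{12},\xi_{13},\xi_{23}$ vanish. In particular $a\rho=a\one_{\Phi\ne0}$. Define a real term $B$ of order $-1$ by the symbol
\begin{equation}\label{B}
N^{-1}b(\bk/N)\frac{\one_{k_{12}\ne0}}{k_{12}},\qquad
b=\frac{6i}{5}\,\frac{a\,\xi_{13}\xi_{23}}{|\xi|^2(\xi_{12}^2\xi_{13}^2+\xi_{12}^2\xi_{23}^2+\xi_{13}^2\xi_{23}^2)} .
\end{equation}
Symmetrizing and using \eqref{fact}, we find that $[B,L]=-F^{sh}$.

The following proposition passes from $F_N$ to $F_{N/2}$.

\begin{prop}\label{prop_step}
There are a real field $Z_N\in B+\cT_{-2}$ and a real sum $\mu_N(v)v$ of diagonal terms such that, for $(Z,\mu)=(Z_N,\mu_N)$,
\begin{equation}\label{W}
\begin{split}
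W:={}&F_N(v)-F_{N/2}(v+Z)+[Z,L]+DZ\cdot F_N\\
&-2\gamma m_N(v)[Z,\p_x^3]-\mu(v)(v+Z)
\end{split}
\end{equation}
is a finite sum $W_N$ of remainders.
\end{prop}

The proof uses Proposition \ref{prop_canc} in the next section and the following lemma.

\begin{lem}\label{lem_desc}
Let $d\le1$ and $V\in\cT_d$. Then $V+[Z,L]-\mu(v)v$ is a sum of remainders for some $Z\in\cT_{d-4}$ and some sum $\mu(v)v\in\cT_d$ of diagonal terms.
\end{lem}

\begin{proof}
Consider a single term with symbol $r$ as in \eqref{term}. By an even partition of unity, we may assume that $\sigma$ is supported in a small neighborhood of $\pm\xi^*$, where $\xi^*\in\Gamma_n\setminus\{0\}$.

If $\xi^*$ has at least four nonzero coordinates, the term is of type (R2). If it has exactly three, then $\Phi\ne0$ on $\supp\sigma$, because
\begin{equation}\label{three}
x^5+y^5+z^5=\tfrac52xyz(x^2+y^2+z^2)\qquad\text{when }x+y+z=0 .
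\end{equation}
In this case we let $Z\in\cT_{d-5}$ have symbol $r/(i\Phi)$.

Now suppose that only $\xi^*_p$ and $\xi^*_q$ are nonzero, with $p<q$. If $S$ separates $p$ from $q$, then $\xi_S\ne0$ on $\supp\sigma$. Such a factor $\pi_S$ either makes the term vanish or can be absorbed into $\sigma$, which lowers the order. So we may assume that there is no such $S$.

Let $\ell$ be the sum of the frequencies of the legs other than $p$ and $q$. Up to sign, $\ell=k_{S_0}$, where $S_0=\{p,q\}$ if $p\ge1$, and $S_0$ consists of all inputs except $q$ if $p=0$. The set $S_0$ may be added to $\cF$. The term $r\one_{\ell=0}$ is paired, so it is diagonal or of type (R4).

By \eqref{three}, we have $\Phi=\ell U+P$, where
\[
U=\tfrac52k_pk_q(k_p^2+k_q^2+\ell^2),\qquad P=\sum_{j\ne p,q}k_j^5-\ell^5,
\]
and $U\ne0$ on the support. Let $Z\in\cT_{d-4}$ have symbol $r\one_{\ell\ne0}/(i\ell U)$. What remains of $V+[Z,L]$ has symbol $-r\one_{\ell\ne0}P/(\ell U)$.

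Modulo monomials involving three distinct variables, $P$ equals
\[
-5\sum_{i<j}k_ik_j(k_i+k_j)(k_i^2+k_ik_j+k_j^2),
\]
where $i,j\ne p,q$, and $k_i+k_j$ may be replaced by $\ell$. Therefore
\[
P=\sum\ell k_ik_jP_{ij}+\sum k_ik_jk_lP_{ijl}
\]
with quadratic forms $P_{ij}$ and $P_{ijl}$. In each summand the legs are distinct and different from $p,q$. Since $\xi_p\xi_q\ne0$ on $\supp\sigma$, the first sum gives terms of type (R2). The second gives terms of order $d+1$ and type (R3), with separating set $S_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_step}]
Start with $Z=B+\frac12DB\cdot B$ and $\mu=0$. The function $\Phi$ is additive under substitution, so
\[
[DB\cdot B,L]=-DF^{sh}\cdot B-DB\cdot F^{sh}.
\]
By \eqref{fact} and division, $[Z,\p_x^3]\in\cT_1$. Expanding \eqref{W} and counting orders, we obtain
\[
W\in[B,G]+\cT_1,
\]
where $G$ is the cubic part of $\frac12(F_N+F_{N/2})$.

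Let $d\le1$. Suppose that we add $Z'\in\cT_{d-4}$ to $Z$, and add to $\mu$ a multiplier $\mu'$ with $\mu'(v)v\in\cT_d$. By the substitution rule, $W$ changes by $[Z',L]-\mu'(v)v$ modulo $\cT_{d-1}$.

Proposition \ref{prop_canc} and Lemma \ref{lem_desc} with $d=1$ thus reduce $W$ to an element of $\cT_0$ plus remainders. Lemma \ref{lem_desc} with $d=0$ then reduces it to remainders. The operation $r(\bk)\mapsto\overline{r(-\bk)}$ preserves all the classes above. So at each stage we can take $Z'$ and $\mu'(v)v$ real.
\end{proof}

We now iterate. Let $u$ solve \eqref{app}, put $m=E_1(u)$, and fix $N_0<N_*$. Start from $v_{N_*}=u$, $\cR_{N_*}=0$ and $e_{N_*}=e$. For $N_0<N\le N_*$, define
\begin{align}
&v_{N/2}=v_N+Z_N(v_N),\qquad \lambda_N=\sum_{N<M\le N_*}\mu_M(v_M),\notag\\
&R_N=W_N(v_N)-2\gamma\big(m-m_N(v_N)\big)[Z_N,\p_x^3](v_N)+[Z_N,\lambda_N](v_N),\label{RN}\\
&\cR_{N/2}=(1+DZ_N(v_N))\cR_N+R_N,\qquad e_{N/2}=(1+DZ_N(v_N))e_N.\label{rec}
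\end{align}
We define $\lambda_{N_0}$ by the same formula. In commutators, $\lambda_N$ is regarded as a given multiplier that depends on $t$.

Put $y=v_{N_0}$. On $\{\Phi=0\}\setminus\{0\}$, the factor $\rho$ equals $-1$ if two of $k_{12},k_{13},k_{23}$ vanish, and it is zero otherwise. Hence
\[
F_{N_0}(y)=F^{low}(y)+\sum_{N_0<N\le N_*}H_N(y)+\omega(y)y .
\]
Here $F^{low}$ has symbols $Q\rho\chi_{N_0}$ and $6i\delta k_0\chi_{N_0}$, the field $H_N$ has symbol $Q\zeta(\chi_N-\chi_{N/2})\one_{\Phi\ne0}$, and
\begin{equation}\label{omega}
\omega_k(y)=-3\big(Q(\chi_{N_*}-\chi_{N_0})\big)(-k,k,-k,k)\,|\ha y(k)|^2\in i\R .
\end{equation}
Let $B^\sharp_N$ have the symbol of $H_N$ divided by $i\Phi$, and let $B^\sharp=\sum_NB^\sharp_N$. Finally, put
\begin{align}
&z=y+B^\sharp(y),\qquad \Omega=-2\gamma m\p_x^3+\lambda_{N_0}+\omega(y),\notag\\
&R^\sharp_N=[B^\sharp_N,\Omega](y)+DB_N^\sharp(y)\sum_MH_M(y),\label{Rsharp}\\
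&\cR=(1+DB^\sharp(y))\big(F^{low}(y)+\cR_{N_0}\big)+\sum_NR_N^\sharp,\label{R}
\end{align}
and $\tilde e=(1+DB^\sharp(y))e_{N_0}$.

\begin{prop}\label{prop_NF}
The function $z$ is real and satisfies
\begin{equation}\label{z}
\p_tz=(L+\Omega)z+\cR+\tilde e .
\end{equation}
\end{prop}

\begin{proof}
For a linear operator $\mathcal L$, we have $(1+DZ)\mathcal Lv=\mathcal L(v+Z)+[Z,\mathcal L]$. So \eqref{W} and downward induction on $N$ give
\[
\p_tv_N=(L-2\gamma m\p_x^3+\lambda_N)v_N+F_N(v_N)+\cR_N+e_N .
\]
Take $N=N_0$, apply $1+DB^\sharp(y)$, and use $[B_N^\sharp,L]=-H_N$.
\end{proof}

\section{Cancellation properties}

By the substitution rule alone, $[B,G]$ has order $2$, which is too high for Lemma \ref{lem_desc}. The missing order comes from a cancellation.

\begin{prop}\label{prop_canc}
There is $Z\in\cT_{-3}$ such that $[B,G]+[Z,L]$ is the sum of an element of $\cT_1$ and terms of type {\upshape(R3)}.
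\end{prop}

\begin{lem}\label{lem_res}
Let $V$ be a quintic term of order $2$ such that $\cF$ consists of a single pole $S$, and $k_S=\pm(k_p+k_q)$ for two legs $p,q$. Suppose that $\sigma$ vanishes whenever $\xi_p+\xi_q=0$ and the other four legs cancel in pairs. Then the conclusion of Proposition \ref{prop_canc} holds for $V$ in place of $[B,G]$.
\end{lem}

\begin{proof}
Let $\xi'$ denote the other four legs. On the hyperplane $\xi_p+\xi_q=0$, the variable $\xi_p$ and the three factors of $\Theta(\xi')$ form a system of linear coordinates. Hence $\sigma=\Theta(\xi')\sigma'$ there, with $\sigma'$ smooth and odd. On the same hyperplane, $|\xi|^2=|\xi'|^2-2\xi_p\xi_q$ and $\Phi(\xi)=-\frac52\Theta(\xi')|\xi'|^2$.

Let $\sigma_1\in C_c^\infty(\Gamma_5\setminus\{0\})$ be an odd extension of $\sigma'/|\xi|^2$. By \eqref{fact},
\[
\sigma=-\tfrac25\Phi\sigma_1+2\xi_p\xi_q\sigma_1\sum_{i<j<l}\xi'_i\xi'_j\xi'_l+\sigma_2,
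\]
where $\sigma_2$ vanishes on the hyperplane. The first part is a commutator of an element of $\cT_{-3}$ with $L$. The second is of type (R3). The third belongs to $\cT_1$ by division.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_canc}]
The symbol of $G$ is $N^3h(\bk/N)\rho$, where $h$ is smooth, odd and symmetric in the inputs. The function $b$ is odd and symmetric in $\xi_1,\xi_2$. Therefore the functions
\[
b_0(x,x')=b(-x',x,-x,x'),\qquad h_0(x,x')=h(-x',x,-x,x')
\]
are even in $x$ and odd in $x'$. Write $G=G_1-G_2$, where $G_1$ has symbol $N^3h(\bk/N)$. Then $G_2(v)=\varpi(v)v$, with
\[
\varpi_k(v)=3N^3\sum_lh_0(l/N,k/N)|\ha v(l)|^2 .
\]

We split $[B,G_1]$ into two terms. The first consists of $-DG_1\cdot B$ and the part of $DB\cdot G_1$ in which $G_1$ enters the third input of $B$. Label the first two inputs of $B$ by $4$ and $5$, so that the pole is $\{4,5\}$. On $\xi_{45}=0$,
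\begin{align*}
\sigma&=h(\xi_0,\dots,\xi_3)\Big(b_0(\xi_4,-\xi_0)-\sum_{j=1}^3b_0(\xi_4,\xi_j)\Big)\\
&=-h(\xi_0,\dots,\xi_3)\sum_{j=0}^3b_0(\xi_4,\xi_j).
\end{align*}
This vanishes if $\xi_0,\dots,\xi_3$ cancel in pairs, because $b_0$ is odd in its second variable.

In the second term, $G_1$ enters the first or second input of $B$. Label the third input of $B$ by $5$. The pole is $\{1,2,3,4\}$, and $k_{1234}=-k_{05}$. After symmetrization in the legs $1,\dots,4$, we have on $\xi_{05}=0$
\[
\sigma=\frac12\sum_{j=1}^4b_0(\xi_j,\xi_5)\,h\big(\xi_j,(\xi_i)_{1\le i\le4,\,i\ne j}\big).
\]
This vanishes if $\xi_1,\dots,\xi_4$ cancel in pairs, because $b_0$ is even in its first variable and $h_0$ is odd in its second. So Lemma \ref{lem_res} applies to both terms.

It remains to treat $[B,G_2]=(DB\cdot\varpi v-\varpi B)-(D\varpi\cdot B)v$. Both parts have order $2$ and the single pole $\{1,2\}$. For the first part,
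\[
\sigma=3b(\xi_0,\dots,\xi_3)\sum_{j=0}^3h_0(\xi_4,\xi_j)\qquad\text{on }\xi_{45}=0,
\]
and this vanishes when $\xi_{12}=0$. For the second part,
\[
\sigma=-6h_0(\xi_4,\xi_5)\,b(\xi_4,\xi_1,\xi_2,\xi_3)\qquad\text{on }\xi_{1234}=0 .
\]
When $\xi_{12}=0$, this equals $-6h_0(\xi_3,\xi_5)b_0(\xi_1,\xi_3)$ and $\xi_4=-\xi_3$. Hence its symmetrization in the legs $3$ and $4$ vanishes there. By division, $[B,G_2]\in\cT_1$.
\end{proof}

A second cancellation, which comes from parity, concerns paired terms. For two or more functions $f_j$, put
\[
\mathcal Q(f_1,f_2,\dots)=\sum_{\sum l_j=0,\ |\bl|\lesssim N}\langle\bl\rangle\prod_j|\ha f_j(l_j)| .
\]
Since $\langle\bl\rangle\lesssim\sum_{j\ne i}\langle l_j\rangle$ for every $i$,
\begin{equation}\label{Qest}
\mathcal Q(f_1,f_2,\dots)\lesssim\|P_{\lesssim N}f_i\|_{L^2}\prod_{j\ne i}\|f_j\|_{H^1}.
\end{equation}

\begin{lem}\label{lem_pair}
{\upshape(i)} A term $V$ of type {\upshape(R4)} can be written as
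\[
(V(v),\phi)=\sum_{|k|\sim N}|\ha v(k)|^2\Lambda_k(\phi,v,\dots,v),
\]
with multilinear forms $|\Lambda_k|\lesssim\mathcal Q$.

{\upshape(ii)} For a diagonal term, $\mu_k$ is a multilinear form which vanishes unless $|k|\sim N$, and
\[
N^{-1}|\mu_k|+|\mu_{k+1}-\mu_k|+|\mu_k+\mu_{-k}|\lesssim\mathcal Q .
\]
\end{lem}

\begin{proof}
List the legs $p,q$ first. The symbol is $N^d\sigma(-k/N,k/N,\bl/N)\pi(\bl)$, where $|\pi|\le1$ and $\pi$ does not depend on $k$. It is $O(N)$, and its derivative in $k$ is $O(1)$.

Its even part in $k$ is $O(\langle\bl\rangle)$. This is clear if $d\le0$. If $d=1$, then $\sigma$ is odd, so the even part vanishes at $\bl=0$. This proves (ii). It also proves (i), because $|\ha v(k)|^2$ is even in $k$.
\end{proof}

\section{Multilinear estimates}

\begin{defn}
A multilinear form is \emph{$N$-admissible} if it is a finite sum of forms with the following two properties. First, the symbol is supported where $|\bk|\lesssim N$ and $|k_p|,|k_q|\gtrsim N$, for two fixed legs $p,q$. Second,
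\begin{equation}\label{adm}
|\Lambda(f_0,\dots,f_n)|\lesssim N^{-3}\prod_{j\in J}\|f_j\|_{W^{1,4}}\prod_{j\notin J}\|f_j\|_{H^1}
\end{equation}
for a set $J$ of at most four legs. The form is \emph{strongly} $N$-admissible if one can always take $J=\emptyset$.
\end{defn}

We use the same words for the corresponding vector fields. In \eqref{adm} we may insert $P_{\sim N}$ on the legs $p,q$ and $P_{\lesssim N}$ on all legs. Note that at least one of $p,q$ is an input.

\begin{lem}\label{lem_adm}
{\upshape(i)} A symbol of size $O(N^{-1})$ supported in $|\bk|\sim N$ is strongly $N$-admissible. In particular, so are $Z_N$ and the terms of type {\upshape(R1)}.

{\upshape(ii)} Terms of type {\upshape(R2)} and {\upshape(R3)} are $N$-admissible.

{\upshape(iii)} If $|\lambda_{k+1}-\lambda_k|+|\lambda_k+\lambda_{-k}|\lesssim1$ for $|k|\lesssim N$, then $[Z_N,\lambda]$ is strongly $N$-admissible.

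{\upshape(iv)} $B_N^\sharp$ is strongly $N$-admissible, and so is $[B_N^\sharp,\lambda]$ if $|\lambda_k|\lesssim N$ for $|k|\sim N$. The fields $[B_N^\sharp,\p_x^3]$ and $DB_N^\sharp\cdot\sum_MH_M$ are $N$-admissible.
\end{lem}

\begin{proof}
(i) Two legs have frequency $\gtrsim N$. Estimate them in $\ell^2$, and the others in $\ell^1$ by means of $\|\ha f\|_{\ell^1}\lesssim\|f\|_{H^1}$.

(ii) A partition of unity in $\sigma'$ gives the support condition. The displayed factors $\xi_j$ put one derivative on each of four or five legs, and leave a coefficient $O(N^{-3})$. By Fourier inversion, $\sigma'(\bk/N)$ only averages over translations of the $f_j$.

What is left is the integral of a nested product, in which $\pi_S$ is applied to the product of the factors belonging to $S$. Each $\pi_S$ is a convolution with a bounded function, so it maps $L^1$ to $L^\infty$. Apply H\"older's inequality, starting from the innermost sets, with all undifferentiated legs in $L^\infty$. For (R2), put the four derivatives in $L^4$. For (R3), put $\p_xf_p$ and $\p_xf_q$ in $L^2$, and the three derivatives on the other side of $S$ in $L^4$.

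(iii) The commutator multiplies the symbol by $\sum_{j\ge1}\lambda_{k_j}-\lambda_{-k_0}$. This factor is $O(N)$, which suffices for $Z_N-B\in\cT_{-2}$. For $B$, it equals
\[
(\lambda_{k_1}+\lambda_{-k_1})+(\lambda_{k_2}-\lambda_{-k_1})+(\lambda_{k_3}-\lambda_{k_{123}})=O(\langle k_{12}\rangle),
\]
which cancels the pole. Now use (i).

(iv) In these fields all legs have frequency $\sim N$, and only $M\sim N$ contributes. The symbol of $B_N^\sharp$ is $O(w)$. By Lemma \ref{lem_sum}, its form is bounded by $\prod\|P_{\sim N}f_j\|_{L^2}\lesssim N^{-4}\prod\|f_j\|_{H^1}$. This proves the first two claims.

By \eqref{fact}, $[B_N^\sharp,\p_x^3]$ has a symbol $N\sigma(\bk/N)(1-\one_{\Phi=0})$ with $\sigma$ smooth. The first part is estimated as in (ii), and the second by Lemma \ref{lem_sum}. In the same way, the Fourier coefficients of $H_M(f_3,f_4,f_5)$ are bounded by
\[
N^3\prod_{j=3}^5\|P_{\sim N}f_j\|_{L^4}\lesssim\prod_{j=3}^5\|f_j\|_{W^{1,4}} .
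\]
Insert this in the $\ell^\infty$ position of Lemma \ref{lem_sum}. The other three legs give the factor $N^{-3}$.
\end{proof}

\begin{lem}\label{lem_tame}
Let $s\ge1$ and $\|v\|_{H^1}\le A$. With constants depending on $s$ and $A$, the following estimates hold for $Z=Z_N$ and for $Z=B_N^\sharp$:
\begin{align}
\|Z(v)\|_{L^2}&\lesssim N^{-1-s}\|v\|_{H^s},\label{t1}\\
\|DZ(v)g\|_{H^{s+1/4}}&\lesssim N^{-3/4}\big(\|g\|_{H^{s+1/4}}+\|v\|_{H^s}\|g\|_{H^1}\big),\label{t2}\\
\|DZ(v)g\|_{H^{-2}}&\lesssim N^{-1}\|g\|_{H^{-2}}.\label{t3}
\end{align}
If $V$ is $N$-admissible or of type {\upshape(R4)}, then
\begin{equation}\label{t4}
\|V(v)\|_{H^{s+1/4}}\lesssim N^{-1/4}(1+\|v\|_{W^{1,4}})^4\|v\|_{H^s}.
\end{equation}
\end{lem}

\begin{proof}
All outputs have frequency $\lesssim N$. Apply \eqref{adm} with the leg $0$ and one input of frequency $\sim N$ measured in $L^2$. Each of these two legs costs $N$ if it is not in $J$, and $N^{5/4}$ if it is. This gives \eqref{t1}, \eqref{t2} and the admissible case of \eqref{t4}. For (R4), Lemma \ref{lem_pair} gives $\|V(v)\|_{L^2}\lesssim\|P_{\sim N}v\|_{L^2}^2$, which suffices.

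For $B_N^\sharp$, \eqref{t3} follows from Lemma \ref{lem_sum}. For $Z_N$, recall that $b_0(x,0)=0$, so that $|b|\lesssim|\xi_0|+|\xi_{12}|$. Hence the symbols of $Z_N$ are $O(N^{-2}\langle k_0\rangle)$. In $(DZ_N(v)g,\phi)$, some leg other than that of $g$ has frequency $\gtrsim N$. Estimate this leg and $g$ in $\ell^2$, and the others in $\ell^1$. The result is
\[
|(DZ_N(v)g,\phi)|\lesssim N^{-3}\|P_{\lesssim N}g\|_{L^2}\|\phi\|_{H^2},
\]
which proves \eqref{t3}.
\end{proof}

\section{Main estimates}

The first estimate concerns a single solution. In statements about \eqref{app}, $N_*$ is taken sufficiently large.

\begin{prop}\label{prop_apriori}
Let $s\ge1$. Let $u\in L^\infty_TH^s$ solve \eqref{ren}, or \eqref{app} with $e=0$, and suppose that $\|u\|_{L^\infty_TH^1}\le A$. With constants depending only on $s$ and $A$,
\begin{align}
N^s\|P_Nu\|_Y&\lesssim\|P_Nu(0)\|_{H^s}+N^{-1/4}\|u\|_{L^\infty_TH^s},\label{ap1}\\
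|\ha u(0,k)|&\lesssim|\ha u(t,k)|+\langle k\rangle^{-5/4}\qquad(0\le t\le T).\label{ap2}
\end{align}
Moreover, for each $r>0$ there is $T(r)>0$ such that solutions of \eqref{app} with $e=0$ and $\|u(0)\|_{H^1}\le r$ exist on $[0,T(r)]$ and satisfy $\|u(t)\|_{H^1}\le r+2$ there.
\end{prop}

\begin{proof}
If $u$ solves \eqref{ren}, we apply the reduction to $P_{\le N_*/8}u$, and let $N_*\to\infty$ at the end with $N$ and $k$ fixed. Put $\nu(t)=1+\|u(t)\|_{W^{1,4}}$. By Lemma \ref{lem_app}, $\|\nu\|_{L^4_T}\lesssim1$.

Let $N_0$ be large in terms of $A$. By \eqref{t1} with $s=1$ and downward induction, $\|v_N\|_{H^1}\le A+1$ and $\|v_N-u\|_{L^2}\lesssim N^{-2}$. Then \eqref{t1} gives $\|v_N\|_{H^s}\lesssim\|u\|_{H^s}$ and
\begin{equation}\label{near}
\|v_N-u\|_{H^{s+1/2}}+\|z-u\|_{H^{s+1/2}}\lesssim N_0^{-1/2}\|u\|_{H^s}.
\end{equation}
In particular, $\|v_N\|_{W^{1,4}}\lesssim\nu$ and $|m-m_N(v_N)|\lesssim N^{-2}$.

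The supports of the multipliers $\mu_M$ have bounded overlap. So Lemma \ref{lem_pair} and \eqref{Qest} show that each $\lambda=\lambda_N$ satisfies
\begin{equation}\label{lam}
\langle k\rangle^{-1}|\lambda_k|+|\lambda_{k+1}-\lambda_k|+|\lambda_k+\lambda_{-k}|\lesssim1 .
\end{equation}
Since the diagonal terms are real, $2\re\lambda_k=\lambda_k+\lambda_{-k}$. By \eqref{omega}, $|\omega_k(y)|\lesssim\langle k\rangle$. Therefore $|\Omega_k|\lesssim\langle k\rangle^3$ and $|\re\Omega_k|\lesssim1$.

Recall that $[Z_N,\p_x^3]\in\cT_1$ has symbols of size $O(N)$. By Lemma \ref{lem_adm}, every part of \eqref{RN} and \eqref{Rsharp} is $N$-admissible or of type (R4). Thus \eqref{t4} applies to $R_N$ and $R_N^\sharp$. We insert this in \eqref{rec} and \eqref{R} and use \eqref{t2}, first with $s=1$ and then with general $s$. This gives $\|\cR_N\|_{H^{s+1/4}}\lesssim N^{-1/4}\nu^4\|u\|_{H^s}$ and
\begin{equation}\label{Rest}
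\|\cR\|_{L^1_TH^{s+1/4}}\lesssim\big(N_0^{-1/4}+C(N_0)T\big)\|u\|_{L^\infty_TH^s}.
\end{equation}
Here the second term accounts for $F^{low}$. By \eqref{t3},
\begin{equation}\label{eest}
\|\tilde e\|_{L^1_TH^{-2}}\lesssim\|e\|_{L^1_TH^{-2}},
\end{equation}
and the right-hand side is zero or tends to zero as $N_*\to\infty$.

Apply Lemma \ref{lem_str}(ii) to \eqref{z}, and return to $u$ by \eqref{near} and \eqref{bern}. This proves \eqref{ap1}. Solving \eqref{z} backward for a single mode proves \eqref{ap2}.

Finally, let $e=0$, so that \eqref{app} is an ordinary differential equation. As long as $\|u\|_{L^\infty_TH^1}\le r+2$, the estimates above with $s=1$ give
\[
\|u\|_{L^\infty_TH^1}\le e^{CT}\big(r+CN_0^{-1/4}+C(N_0)T\big)+CN_0^{-1/2},
\]
where the constants depend on $r$. Choose $N_0$ and then $T$ so that the right-hand side is at most $r+1$. A continuity argument finishes the proof.
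\end{proof}

We turn to differences. For a pair $f=(f^{(1)},f^{(2)})$, write $\Delta f=f^{(1)}-f^{(2)}$. Let $A\ge1$, and let $(c_N)$ satisfy
\begin{equation}\label{env}
c_N\ge N^{-1/8},\qquad \tfrac12c_N\le c_{2N}\le2c_N,\qquad \sum_Nc_N^2\le A .
\end{equation}
For two solutions $u^{(1)},u^{(2)}$, define
\begin{align*}
\dd&=\sup_N\frac{\|P_N\Delta u\|_Y}{N^2c_N}+\|\Delta I(u)\|_{L^\infty_T\ell^1},\\
\dd_0&=\sup_N\frac{\|P_N\Delta u(0)\|_{L^2}}{N^2c_N}+\|\Delta I(u(0))\|_{\ell^1}.
\end{align*}

\begin{prop}\label{prop_diff}
There is $\eta_0=\eta_0(A)>0$ with the following property. Suppose that $\eta:=\sum_{N>N_0}c_N^2\le\eta_0$ and that $T\le T_0(A,N_0)$. If $u^{(1)},u^{(2)}$ solve \eqref{ren} and $N\|P_Nu^{(j)}\|_Y\le Ac_N$ for all $N$ and $j=1,2$, then $\dd\le C(A)\dd_0$.
\end{prop}

\begin{proof}
The quantity $\dd$ is finite, and we may assume that $\dd>0$. Implicit constants depend only on $A$. We apply the reduction to $u_*^{(j)}=P_{\le N_*/8}u^{(j)}$. If $\eta_0$ is small, then $N_0$ is large by \eqref{env}, so the bounds in the previous proof are available.

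\emph{Step 1. A norm for pairs.} Put
\[
\tn f=\sup_N\frac N{c_N}\Big(\|P_Nf^{(1)}\|_Y+\|P_Nf^{(2)}\|_Y+\frac{\|P_N\Delta f\|_Y}{N^3\dd}\Big).
\]
Then $\tn{u_*}\lesssim1$, and $\tn{\epsilon f}\le\tn f$ for the multipliers $\epsilon$ in the definition of $Y$.

Let $X=L^\infty_TH^1\cap L^4_TW^{1,4}$ and $\tn f\le1$. By \eqref{env} and the Littlewood--Paley inequality,
\begin{gather*}
\|f^{(j)}\|_X\lesssim1,\qquad\|P_{\sim N}f^{(j)}\|_X\lesssim c_N,\qquad\|P_{\sim N}\Delta f\|_X\lesssim N^3c_N\dd,\\
\|P_{\lesssim N}\Delta f\|_X\lesssim N^3\dd,\qquad\|P_{\lesssim N}\Delta f\|_{L^\infty_TL^2}\lesssim N^2\dd .
\end{gather*}
Let $\Lambda$ be $N$-admissible. Taking the difference costs a factor $N^3\dd$, and each of the legs $p,q$ supplies a factor $c_N$. Hence
\begin{equation}\label{key}
\|\Delta\Lambda(f_0,\dots,f_n)\|_{L^1_T}\lesssim c_N^2\,\dd\prod_j\tn{f_j}.
\end{equation}
If $\Lambda$ is strongly admissible, the same bound holds in $L^\infty_T$. It also holds if the form itself depends on the solution, provided that the two forms differ by $N^3\dd$ times an admissible form.

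If $\phi=P_M\phi$, then \eqref{bern} gives
\begin{equation}\label{test}
\tn{(\phi,\phi)}\lesssim M^{5/4}c_M^{-1}\|\phi\|_{L^\infty_TL^2}.
\end{equation}
Let $\mathcal A$ be the operator obtained from a strongly $N$-admissible form by taking any leg as the output, and let $\tn{f_j}\le1$. By \eqref{key}, \eqref{test}, \eqref{bern} and duality,
\[
\|P_M\Delta\mathcal A(f_1,\dots,f_n)\|_Y\lesssim M^{3/2}c_M^{-1}c_N^2\dd\le M^2c_Mc_N^2\dd .
\]
By \eqref{adm}, each component of $P_M\mathcal A(f_1,\dots,f_n)$ has $Y$ norm $O(M^{5/4}N^{-3})$, and it vanishes unless $M\lesssim N$. Since $N^{-5/8}\le c_N^2$, we conclude that
\begin{equation}\label{op}
\tn{\mathcal A(f_1,\dots,f_n)}\lesssim c_N^2\prod_j\tn{f_j}.
\end{equation}

\emph{Step 2. The change of variables.} If $\eta_0$ is small, \eqref{op} and downward induction give
\begin{equation}\label{zu}
\tn{v_N}+\tn z\lesssim1,\qquad\tn{z-u_*}\lesssim\eta .
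\end{equation}
For every $\epsilon$, we have
\[
\sum_k\epsilon_k\big(I_k(v_{N/2})-I_k(v_N)\big)=\big(Z_N(v_N),\epsilon(v_N+v_{N/2})\big).
\]
Thus \eqref{key} gives $\|\Delta(I(v_{N/2})-I(v_N))\|_{L^\infty_T\ell^1}\lesssim c_N^2\dd$. The passage from $y$ to $z$ is treated in the same way. Summing over the scales, we obtain $\|\Delta I(v_N)\|_{L^\infty_T\ell^1}\lesssim\dd$ and
\begin{equation}\label{Iest}
\|\Delta(I(z)-I(u_*))\|_{L^\infty_T\ell^1}\lesssim\eta\dd,\qquad\sum_N\sum_{|k|\sim N}|\Delta I_k(v_N)|\lesssim\dd .
\end{equation}
The last bound uses the bounded overlap of the sets $\{|k|\sim N\}$.

It follows that $|\Delta m|+|\Delta m_N(v_N)|\lesssim\dd$ and $|\Delta\omega_k|\lesssim\langle k\rangle^3\dd$. Next use Lemma \ref{lem_pair} and \eqref{Qest}, with the difference measured in $L^2$. This shows that $\Delta\lambda_N$ satisfies \eqref{lam} with right-hand side $\langle k\rangle^2\dd$. Consequently,
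\begin{equation}\label{dOm}
|\Delta\Omega_k|\lesssim\langle k\rangle^3\dd,\qquad|\re\Delta\Omega_k|\lesssim\langle k\rangle^2\dd .
\end{equation}

\emph{Step 3. The remainder.} Put $\eta'=\eta+C(N_0)T$, with $C(N_0)\ge1$ sufficiently large. We claim that
\begin{equation}\label{dR}
\|\Delta(\cR,\phi)\|_{L^1_T}\lesssim\eta'\dd\,\tn\phi .
\end{equation}
Let $\tn\phi\le1$. Expand \eqref{rec} and \eqref{R}, and move the operators $1+DZ_M(v_M)$ and $1+DB^\sharp(y)$ onto $\phi$. By \eqref{op}, any product of their transposes is bounded in $\tn\cdot$. So it suffices to test $F^{low}(y)$, $R_N$ and $R_N^\sharp$ against bounded pairs, which may depend on $N$.

The term $F^{low}$ contributes $C(N_0)T\dd$. By Step 2 and Lemma \ref{lem_adm}, \eqref{key} applies to all admissible parts of \eqref{RN} and \eqref{Rsharp}. Their total contribution is $O(\eta\dd)$. By Lemma \ref{lem_pair} and \eqref{Qest}, a term of type (R4) contributes at each time at most a constant times
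\[
\sum_{|k|\sim N}|\Delta I_k(v_N)|+N^{-2}c_N^2\cdot N^2\dd .
\]
By \eqref{Iest}, the sum over $N$ of these quantities has time integral $O(T\dd)$. This proves \eqref{dR}.

\emph{Step 4. Conclusion.} Subtracting the two equations \eqref{z}, we get
\[
\p_t\Delta z=(L+\Omega^{(1)})\Delta z+(\Delta\Omega)z^{(2)}+\Delta\cR+\Delta\tilde e .
\]
By \eqref{dOm}, \eqref{dR} and \eqref{test},
\begin{align*}
\|P_M((\Delta\Omega)z^{(2)}+\Delta\cR)\|_{L^1_TL^2}&\lesssim TM^2c_M\dd+\eta'M^{5/4}c_M^{-1}\dd\\
&\lesssim\eta'M^2c_M\dd .
\end{align*}
Apply Lemma \ref{lem_str}(ii) and \eqref{zu}. Then let $N_*\to\infty$ with $M$ fixed, using \eqref{eest}. We obtain
\[
\|P_M\Delta u\|_Y\lesssim M^2c_M(\dd_0+\eta'\dd).
\]

For finitely supported $\epsilon$, \eqref{z} also gives
\[
\frac d{dt}\sum_k\epsilon_kI_k(z)=2\sum_k\epsilon_k(\re\Omega_k)I_k(z)+2(\cR+\tilde e,\epsilon z).
\]
By \eqref{dOm}, \eqref{Iest} and the $H^1$ bound for $z$, the difference of the first term on the right is $O(\dd)$. For the term with $\cR$, use \eqref{dR} with $\phi=\epsilon z$. Integrate in $t$, return to $u_*$ by \eqref{Iest}, let $N_*\to\infty$, and take the supremum over $\epsilon$. This gives $\|\Delta I(u)\|_{L^\infty_T\ell^1}\lesssim\dd_0+\eta'\dd$.

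Altogether $\dd\lesssim\dd_0+\eta'\dd$. The proposition follows when $\eta_0$ and $T_0$ are small.
\end{proof}

\section{Proofs of the main results}

Given $\vp^{(1)},\vp^{(2)}\in H^1$, we use the envelope
\begin{equation}\label{cN}
c_N=N^{-1/8}+\sum_{j=1,2}\sum_M\min\Big\{\frac MN,\frac NM\Big\}\|P_M\vp^{(j)}\|_{H^1}.
\end{equation}
Let $u^{(j)}$ solve \eqref{ren} on $[0,T]$ with data $\vp^{(j)}$. Then \eqref{env} holds, and \eqref{ap1} with $s=1$ gives $N\|P_Nu^{(j)}\|_Y\le Ac_N$. Here $A$ depends only on the norms $\|u^{(j)}\|_{L^\infty_TH^1}$.

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{transl}, it suffices to consider \eqref{ren}.

\emph{Uniqueness.} Let $\vp^{(1)}=\vp^{(2)}$, and choose $N_0$ so that $\sum_{N>N_0}c_N^2\le\eta_0(A)$. Proposition \ref{prop_diff} shows that $u^{(1)}=u^{(2)}$ up to time $\min\{T,T_0\}$. The same envelope serves on every subinterval of $[0,T]$. So the argument can be repeated with the same $T_0$ until $[0,T]$ is covered. Longer intervals are divided into intervals of length at most $1$.

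\emph{Existence.} Solve \eqref{app} with $e=0$ and data $P_{\le N_*}\vp$. By Proposition \ref{prop_apriori} and Lemma \ref{lem_app}, these solutions exist on $[0,T(r)]$ and are bounded in $L^\infty_TH^1\cap L^4_TW^{1,4}$. By \eqref{ap1}, they satisfy
\begin{equation}\label{tail}
\|(1-P_{\le M})u\|_{L^\infty_TH^s}\lesssim\|(1-P_{\le M})\vp\|_{H^s}+M^{-1/4}\|u\|_{L^\infty_TH^s}.
\end{equation}
Taking $M$ large, we find that $\|u\|_{L^\infty_TH^s}\le C(s,r)(1+\|\vp\|_{H^s})$. Then \eqref{tail} shows that the high frequencies are uniformly small.

By Lemma \ref{lem_app}(i), the time derivative of each Fourier coefficient is bounded in $L^{4/3}_T$. Hence, as $N_*\to\infty$, a subsequence converges in $C([0,T];H^s)$. By interpolation it also converges in $L^3_TW^{1,3}$. On trigonometric polynomials, $F_{N_*}=F$ for large $N_*$. So Lemma \ref{lem_app}(i) allows us to pass to the limit in the equation. The limit solves \eqref{ren} and inherits all the bounds above.

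\emph{Continuity.} Let $\vp_n\to\vp$ in $H^s$, with $\|\vp_n\|_{H^1}\le r$. By the same argument, the solutions $u_n$ form a precompact set in $C([0,T];H^s)$, and every limit point is a solution with data $\vp$. By uniqueness, $u_n\to u$.

The last assertion of the theorem follows from the embedding $H^{7/6}\subset W^{1,3}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $T$ does not depend on $s$, smooth data give smooth solutions. In case (i), \eqref{cons} and continuous dependence show that $E_1$ and $E_2$ are conserved. In case (ii), $E_1$ and $E_3$ are conserved. By the Gagliardo--Nirenberg inequalities, the $H^1$ norm stays bounded in case (i) and the $H^2$ norm stays bounded in case (ii). The existence time depends only on the $H^1$ norm, so the solution is global.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\vp_n=\vp+\varepsilon n^{-1}\cos nx$ with $0<\varepsilon\le1$. Let $\tilde u_n$ and $\tilde u$ be the solutions of \eqref{ren} with data $\vp_n$ and $\vp$. They exist on a common interval and are uniformly bounded in $H^1$.

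Consider the envelope \eqref{cN} of the pair $(\vp_n,\vp)$. The constant $A$ can be chosen independently of $n$ and $\varepsilon$. Moreover, $\sum_{N>N_0}c_N^2\le o(1)+C\varepsilon^2$ as $N_0\to\infty$, uniformly in $n$. So we can fix $\varepsilon$, $N_0$ and $T$ for which Proposition \ref{prop_diff} applies for all $n$. Since $\dd_0\to0$, each Fourier coefficient of $\tilde u_n(t)$ converges to that of $\tilde u(t)$ for $t\in[0,T]$.

On the other hand, \eqref{ap2} gives $n|\ha{\tilde u}_n(t,n)|\ge c\varepsilon$ for large $n$. Therefore
\[
\liminf_{n\to\infty}K(\tilde u_n(t))\ge K(\tilde u(t))+c^2\varepsilon^2 .
\]
Put $\tau_n(t)=\kappa\int_0^t(K(\tilde u_n)-K(\tilde u))\,dt'$. By Fatou's lemma and the $H^1$ bound, there are $c',C'>0$ such that, for each $t\in(0,T]$,
\[
c't\le|\tau_n(t)|\le C't\qquad\text{for all large }n .
\]
Inverting \eqref{transl}, we find that $\ha u_n(t,k)-e^{-ik\tau_n(t)}\ha u(t,k)\to0$ for every $k$.

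Fix $k\ne0$ with $\ha\vp(k)\ne0$. Reduce $T$ so that $C'|k|T\le\pi$ and $\ha u(t,k)\ne0$ on $[0,T]$. Then $\ha u_n(t,k)$ does not converge to $\ha u(t,k)$ for any $t\in(0,T]$.
\end{proof}

\end{document}
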